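\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\M}{\mathbf{M}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\cs}{2^\omega}
\newcommand{\str}{2^{<\omega}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\dom}{\mathrm{dom}}

\title[A Direct Proof of Order-Depth]{A Direct Proof that Members of Deep $\Pi^0_1$ Classes are Order-Deep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give a short proof of the theorem of Bienvenu and Porter that all members of deep $\Pi^0_1$ classes are order-deep. The original proof establishes depth along a sparse set of lengths and reaches the other lengths through time-bounded forms of the coding theorem and of symmetry of information. We treat all lengths at once, using only the definitions and the Kraft--Chaitin theorem. The argument also gives an explicit bound: if level $n$ of the tree of the class has a priori probability at most $2^{-g(n)}$, then the gap between time-bounded and unbounded complexity on that level is at least $g(n)-2\log(g(n)+1)-O(1)$. Finally, we give an elementary version of the proof that the strongly deep sequences form a negligible collection.
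\end{abstract}

\maketitle

\section{Introduction}

Bennett \cite{Bennett1988} proposed logical depth as a way to single out those objects whose short descriptions all take a long time to unpack. An infinite sequence is strongly deep if, under any computable time bound, the shortest descriptions of its initial segments exceed the optimal length by an amount that tends to infinity. It is order-deep if this amount grows at least at some computable rate, the same for all time bounds.

A second notion of depth applies to $\Pi^0_1$ classes. Building on work of Levin \cite{Levin2013}, Bienvenu and Porter \cite{BienvenuP2016} called such a class deep if the chance that a probabilistic algorithm outputs $n$ bits of one of its members tends to zero at a computable rate. Some particular $\Pi^0_1$ classes were later found to consist of deep sequences. Moser and Stephan \cite{MoserS2017} gave a nonempty class with only order-deep members, and Bienvenu, Delle Rose, and Merkle \cite{BienvenuDM2023} deduced that all $\mathrm{DNC}_2$ functions are strongly deep. The general connection is the main theorem of Bienvenu and Porter's article \cite{BienvenuP2024}: membership in a deep $\Pi^0_1$ class implies order-depth.

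Their proof, the only one we know of, has two parts. The first \cite[Theorem~9]{BienvenuP2024} considers a sparse sequence of levels of the tree of the class. On each of these levels, one waits until the surviving strings have small total weight and then gives them shorter descriptions. The second and longer part \cite[Lemma~3 and Appendix~A]{BienvenuP2024} transfers depth to the lengths in between. It develops a time-bounded form of symmetry of information, which in turn requires conditional semimeasures and both directions of a time-bounded coding theorem.

Our purpose is to show that no transfer is needed. We keep the waiting argument of Bienvenu and Porter, but apply it to blocks of consecutive levels that together cover the tree. This is possible because the a priori probability of a single level bounds, up to a constant factor, the total weight $\sum 2^{-K(\sigma)}$ of \emph{all} nodes on or above that level. A whole block is therefore as cheap to compress as its first level. The resulting proof is about as long as the first part of the original one and replaces both parts.

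The article is organized as follows. Section~\ref{sec-background} collects the definitions and states the Kraft--Chaitin theorem. Section~\ref{sec-members} contains the whole proof of the main theorem, followed by the explicit bound. In Section~\ref{sec-negligible}, which is independent of Section~\ref{sec-members}, we remove several prerequisites from the proof of the second main result of \cite{BienvenuP2024}, the negligibility of strong depth.

\section{Background}\label{sec-background}

\subsection{Prefix-free complexity}

Fix a universal prefix-free machine $U$. As usual, $U$ reads and prints at most one bit per step, and it reads all of its input before halting. A \emph{program} for $\sigma\in\str$ is an input on which $U$ halts with output $\sigma$, and $K(\sigma)$ is the least length of such a program. Since the programs form a prefix-free set, $\sum_\sigma 2^{-K(\sigma)}\leq 1$. Logarithms are in base~$2$.

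A \emph{time bound} is a non-decreasing function $t:\omega\to\omega$. We write $K^t(\sigma)$ for the least length of a program for $\sigma$ that halts within $t(|\sigma|)$ steps. If there is none, then $K^t(\sigma)=\infty$ and $2^{-K^t(\sigma)}=0$. Clearly $K\leq K^t$. When $t$ is computable, so is $K^t$, as only inputs of length at most $t(|\sigma|)$ have to be tried.

We use the following textbook result (see \cite[Section~3.6]{DowneyH2010}, or \cite[Section~1.3]{BienvenuDNM2015} for this formulation).

\begin{thm}[Kraft--Chaitin]\label{thm-kc}
Let $W\subseteq\str\times\mathbb{Z}$ be a c.e.\ set whose weight $\sum_{(\sigma,\ell)\in W}2^{-\ell}$ is finite. Then there is a constant $d$ such that $K(\sigma)\leq\ell+d$ for all $(\sigma,\ell)\in W$.
\end{thm}

\subsection{Semimeasures}

A function $P:\str\to[0,1]$ is a \emph{continuous semimeasure} if $P(\sigma0)+P(\sigma1)\leq P(\sigma)$ for every $\sigma$. It is \emph{lower semicomputable} if its values can be computably approximated from below, uniformly in $\sigma$. For a set $S$ of strings, $P(S)$ stands for $\sum_{\sigma\in S}P(\sigma)$. The \emph{a priori probability} $\M$ is a fixed lower semicomputable continuous semimeasure that is universal: each such semimeasure $P$ satisfies $P\leq c\cdot\M$ for some $c\in\omega$ \cite{ZvonkinL1970}.

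\subsection{Depth notions}

An \emph{order} is an unbounded non-decreasing function from $\omega$ to $\omega$. A sequence $X\in\cs$ is \emph{strongly deep} if $K^t(X\uh n)-K(X\uh n)$ tends to infinity for each computable time bound $t$. It is \emph{order-deep} if there is one computable order $f$ such that, for each computable time bound $t$,
\[
K^t(X\uh n)-K(X\uh n)\geq f(n)\quad\text{for all but finitely many } n.
\]

The \emph{canonical tree} $T$ of a $\Pi^0_1$ class $\P\subseteq\cs$ consists of the strings that have an extension in $\P$. It is closed under prefixes and, by compactness, co-c.e. Let $T_n=\{\sigma\in T\colon|\sigma|=n\}$. Following \cite{BienvenuP2016}, $\P$ is \emph{deep} if some computable order $g$ satisfies $\M(T_n)\leq 2^{-g(n)}$ for all $n$.

\section{Members of deep $\Pi^0_1$ classes}\label{sec-members}

We now prove the main theorem. The semimeasure in the first line of the proof is borrowed from the standard proof that $-\log\M\leq K+O(1)$ (see \cite[Chapter~5]{ShenUV2017}).

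\begin{thm}[Bienvenu, Porter \cite{BienvenuP2024}]\label{thm-members}
If $\P$ is a deep $\Pi^0_1$ class and $X\in\P$, then $X$ is order-deep.
\end{thm}

\begin{proof}
Set $P(\sigma)=\sum_{\tau\succeq\sigma}2^{-K(\tau)}$. This function is lower semicomputable, is bounded by $1$, and satisfies $P(\sigma)=2^{-K(\sigma)}+P(\sigma0)+P(\sigma1)$. Hence $P\leq c\cdot\M$ for some $c\in\omega$.

Let $T$ be the canonical tree of $\P$, and let $g$ be a computable order with $\M(T_n)\leq2^{-g(n)}$ for all $n$. Partition $\str$ into the blocks
\[
B_k=\{\sigma\colon g(|\sigma|)=k\}.
\]
Each $B_k$ is finite, and the list of its elements can be computed from $k$. If $B_k$ is nonempty and $n$ is the least length occurring in it, then every string in $T\cap B_k$ extends a string in $T_n$. Therefore
\begin{equation}\label{eq-block}
\sum_{\sigma\in T\cap B_k}2^{-K(\sigma)}\leq P(T_n)\leq c\cdot\M(T_n)\leq c\cdot2^{-k}.
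\end{equation}

Now fix a computable time bound $t$. Given $k$, delete strings from $B_k$ as they are enumerated into the complement of $T$, and stop as soon as the set $S_k$ of remaining strings meets the decidable condition
\[
\sum_{\sigma\in S_k}2^{-K^t(\sigma)}\leq c\cdot 2^{-k}.
\]
By \eqref{eq-block} and $K\leq K^t$, we stop at the latest when only $T\cap B_k$ is left. So $S_k$ is computable from $k$ and contains $T\cap B_k$.

The pairs $(\sigma,K^t(\sigma)-\lfloor k/2\rfloor)$ with $k\in\omega$, $\sigma\in S_k$, and $K^t(\sigma)<\infty$ thus form a c.e.\ set of weight at most $c\sum_k2^{\lfloor k/2\rfloor-k}<\infty$. Theorem~\ref{thm-kc} gives a constant $d$ such that
\[
K^t(\sigma)-K(\sigma)\geq\lfloor g(|\sigma|)/2\rfloor-d\quad\text{for every }\sigma\in T,
\]
the case $K^t(\sigma)=\infty$ being trivial. In particular, $K^t(X\uh n)-K(X\uh n)\geq\lfloor g(n)/3\rfloor$ for all but finitely many $n$. As $\lfloor g/3\rfloor$ is a computable order that does not depend on $t$, the sequence $X$ is order-deep.
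\end{proof}

The proof departs from that of \cite{BienvenuP2024} at inequality \eqref{eq-block}. There, discrete and continuous a priori probability are compared one string at a time. Summing that comparison over a block would lose a factor equal to the number of levels in the block, which is too large when $g$ grows slowly. Inequality \eqref{eq-block} has no such factor. As a result, no length is skipped, and the time bound never has to be changed.

The saving of $\lfloor k/2\rfloor$ bits was chosen for convenience. In fact, nearly $k$ bits can be saved.

\begin{cor}
Let $T$ be the canonical tree of a $\Pi^0_1$ class, and let $g$ be a computable order with $\M(T_n)\leq2^{-g(n)}$ for all $n$. For each computable time bound $t$, there is a constant $d$ such that for all $n$ and all $\sigma\in T_n$,
\[
K^t(\sigma)-K(\sigma)\geq g(n)-2\log(g(n)+1)-d.
\]
\end{cor}

\begin{proof}
In the last paragraph of the proof of Theorem~\ref{thm-members}, replace $\lfloor k/2\rfloor$ by $k-\lceil2\log(k+1)\rceil$. The weight is then at most $c\sum_k(k+1)^{-2}$, which is still finite.
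\end{proof}

\section{Negligibility of strong depth}\label{sec-negligible}

A subset of $\cs$ is \emph{negligible} if the oracles that compute one of its members form a null set for the Lebesgue measure $\lambda$. In \cite[Section~5]{BienvenuP2024}, the negligibility of strong depth is derived from the Lebesgue density theorem, the existence of Solovay functions, the time-bounded coding theorem, and the estimate $\sum_{|\sigma|=n}2^{-K(\sigma)}=O(2^{-K(n)})$. Here too the Kraft--Chaitin theorem suffices, although the gain is smaller: the function $q$ below and the averaging step are those of Bienvenu and Porter.

We begin with a lemma that again comes from summing over all strings beyond a given length. The use of exact halting times goes back to Solovay (see \cite[Section~2.1]{BienvenuDNM2015}), and the link between Solovay functions and tails of series is studied in \cite{BienvenuS2012}.

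\begin{lem}\label{lem-tails}
Let $p(n)$ be the sum of $2^{-|\rho|}$ over the inputs $\rho$ on which $U$ halts in exactly $n$ steps. Then $p$ is a computable rational-valued function, $\sum_np(n)\leq1$, and for infinitely many $n$,
\begin{equation}\label{eq-good}
\sum_{|\sigma|=n}2^{-K(\sigma)}\leq p(n).
\end{equation}
\end{lem}

\begin{proof}
The first two claims hold because only inputs of length at most $n$ contribute to $p(n)$ and $U$ is prefix-free. A shortest program for $\sigma$ runs for at least $|\sigma|$ steps, so $\sum_{|\sigma|\geq N}2^{-K(\sigma)}\leq\sum_{n\geq N}p(n)$ for every $N$. Hence \eqref{eq-good} cannot fail for all $n\geq N$.
\end{proof}

\begin{thm}[Bienvenu, Porter \cite{BienvenuP2024}]
The strongly deep sequences form a negligible subset of $\cs$.
\end{thm}

\begin{proof}
Let $\Phi$ be a Turing functional, let $\dom(\Phi)$ be the set of oracles $Z$ for which the output $\Phi^Z$ is infinite, and let $\mathcal{S}$ be the set of $Z\in\dom(\Phi)$ for which $\Phi^Z$ is not strongly deep. As there are countably many functionals, it is enough to show that $\lambda(\mathcal{S})\geq\delta$ for each rational $\delta<\lambda(\dom(\Phi))$.

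Given $n$, run $\Phi$ on all oracles until it has printed at least $n$ bits on a clopen set $C_n$ of measure greater than $\delta$. For $\sigma$ of length $n$, put
\[
\mu(\sigma)=\lambda\{Z\in C_n\colon\Phi^Z\succeq\sigma\}
\quad\text{and}\quad
q(\sigma)=p(n)\,\mu(\sigma).
\]
Then $q$ is a computable rational-valued function with $\sum_\sigma q(\sigma)\leq1$. Applying Theorem~\ref{thm-kc} to the pairs $(\sigma,\lceil-\log q(\sigma)\rceil)$ with $q(\sigma)>0$, we get $c\in\omega$ such that every $\sigma$ has a program $\rho$ with $q(\sigma)\leq c\cdot2^{-|\rho|}$. Let $t(n)$ be the least time within which such a program halts for every $\sigma$ of length at most $n$. Then $t$ is a computable time bound, and $q\leq c\cdot2^{-K^t}$.

Fix $d\in\omega$, and let $D_n$ be the set of strings $\sigma$ of length $n$ with $K^t(\sigma)-K(\sigma)>d$. If $n$ satisfies \eqref{eq-good}, then $p(n)>0$ and
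\[
\sum_{\sigma\in D_n}\mu(\sigma)
\leq\frac{c}{p(n)}\sum_{\sigma\in D_n}2^{-K^t(\sigma)}
\leq\frac{c\cdot2^{-d}}{p(n)}\sum_{|\sigma|=n}2^{-K(\sigma)}
\leq c\cdot2^{-d}.
\]
By Lemma~\ref{lem-tails}, infinitely many of the sets $A_n=\{Z\in C_n\colon\Phi^Z\uh n\notin D_n\}$ therefore have measure at least $\delta-c\cdot2^{-d}$. The same lower bound then holds for the decreasing intersection $\bigcap_N\bigcup_{n\geq N}A_n$. For $Z$ in this intersection, $\Phi^Z$ is infinite and $K^t(\Phi^Z\uh n)-K(\Phi^Z\uh n)\leq d$ for infinitely many $n$, so $Z\in\mathcal{S}$. Letting $d$ tend to infinity gives $\lambda(\mathcal{S})\geq\delta$.
\end{proof}

\end{document}
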